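\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true, citecolor=cyan, linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\xa}{x^{(a)}}
\newcommand{\xb}{x^{(b)}}
\newcommand{\va}{v^{(a)}}
\newcommand{\vb}{v^{(b)}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\up}{\underline{\psi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title[The Cucker-Smale model with reaction delay]{The Cucker-Smale model with reaction delay:\\ the sharp threshold for unconditional flocking}
\author{Claude}
\date{Autonomous unpublished manuscript}

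\begin{document}

\begin{abstract}
We consider the Cucker-Smale model with a reaction delay $\tau$, in any dimension and on any connected undirected network. We prove that all solutions flock exponentially fast if the influence function is not integrable and $\Lambda\tau<\pi/2$, where $\Lambda$ is the largest eigenvalue of the Laplacian at zero distance. This fails if the influence function is integrable or $\Lambda\tau>\pi/2$. For the classical all-to-all model with exponent $\beta>0$, unconditional flocking holds if and only if $\beta\leq1/2$ and $\Lambda\tau\leq\pi/2$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine the reaction times for which the model of Cucker and Smale \cite{CS} always produces a flock. The model describes birds, robots or other agents, called particles below, that adjust their velocities to those of their neighbors. The strength of the adjustment is a function $\psi$ of the distance, and the classical choice is
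\begin{equation}\label{classical}
  \psi(r)=\frac{\tilde K}{(\sigma^2+r^2)^\beta},\qquad \tilde K,\sigma>0,\quad\beta\geq0.
\end{equation}
Without delay, every initial condition leads to a flock exactly when $\beta\leq1/2$ \cite{CS,HL}.

Time delays enter in two ways. With a \emph{transmission} delay, a particle compares its present state with past states of the others. With a \emph{reaction} delay, all the information it uses is old, including its own state. We study the second case. Let $A$ be a set of $N\geq2$ particles with positions $\xa$ and velocities $\va$ in $\R^d$, and let $\tau>0$. For $a\in A$ and $t>0$ we consider
\begin{equation}\label{system}
  \left\{\begin{aligned}
  \frac{d}{dt}\xa(t)&=\va(t),\\
  \frac{d}{dt}\va(t)&=\sum_{b:b\neq a}w_{ab}\,\psi\big(|\xa(t-\tau)-\xb(t-\tau)|\big)\big(\vb(t-\tau)-\va(t-\tau)\big),
  \end{aligned}\right.
\end{equation}
with continuous initial data on $[-\tau,0]$. The function $\psi$ is Lipschitz, non-negative and non-increasing. The constants $w_{ab}=w_{ba}\geq0$ describe the network, and we assume that the pairs with $w_{ab}>0$ form a connected graph. The all-to-all model corresponds to $w_{ab}=1/(N-1)$. We write $\Lambda$ for the largest eigenvalue of the symmetric matrix
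\begin{equation}\label{Lambda}
  z\in\R^A\longmapsto\Big(\psi(0)\sum_{b:b\neq a}w_{ab}\big(z^{(a)}-z^{(b)}\big)\Big)_{a\in A}.
\end{equation}

\begin{defi}
The diameters of a solution are
$$d_X(t):=\max_{a,b\in A}|\xa(t)-\xb(t)|,\qquad d_V(t):=\max_{a,b\in A}|\va(t)-\vb(t)|.$$
The solution has \emph{asymptotic flocking} if $d_X$ is bounded and $d_V(t)\to0$ as $t\to\infty$. The system has \emph{unconditional flocking} if all its solutions have asymptotic flocking.
\end{defi}

For transmission delays, Rodriguez Cartabia \cite{RC} proved that the all-to-all model has unconditional flocking for every $\tau$ when $\int_0^\infty\psi=\infty$. See also \cite{ChH,Co,HRC} for normalized weights, variable delays and finite propagation speed. The proof in \cite{RC} rests on the fact that the velocities never leave their initial convex hull. This is false for \eqref{system}, and much less is known about that system.

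The results of Erban, Haskovec and Sun \cite{EHS} and of Pignotti and Tr\'elat \cite{PT} assume a positive lower bound for the algebraic connectivity along the solution. Haskovec and Markou \cite{HM} removed this assumption and proved flocking when $\tau$ is below a value that depends on the initial data. Conditions of this kind are also available for distributed delays \cite{HM2} and non-symmetric weights \cite{H}. The recent work of Continelli, Haskovec and Pignotti \cite{CHP} treats both types of delay together, and it too needs them to be small in terms of the data. To our knowledge, unconditional flocking for \eqref{system} with the weights \eqref{classical}, $\beta>0$, in general dimension was not known for any positive delay. On the other hand, for constant $\psi$ the system is linear, and Olfati-Saber and Murray \cite{OSM} showed that the velocities always align if and only if $\Lambda\tau<\pi/2$.

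Theorem \ref{main} shows that this linear threshold is also the threshold of the nonlinear system, for data of any size. It is thus an analogue, for flocking, of Wright's conjecture on the delayed logistic equation, proved in \cite{BJ}.

The difficulty is that the weights move. If one only uses that the Laplacian is symmetric with spectrum in $[0,\Lambda]$, it is impossible to go beyond $\Lambda\tau=1$ (see Subsection \ref{example}). On the line, the equation for the velocities can be integrated once, as in \cite{HKPZ}, and this gives a gradient system suited to Popov's frequency method \cite{P}. For $d\geq2$ this reduction is not available, because the forms $\psi(|x|)\,dx_i$ are not exact.

We use instead the radial form $\psi(|x|)\langle x,dx\rangle$, which is exact in every dimension. It gives a virial estimate with the sharp constant $\pi/2$. This estimate needs bounds on positions and velocities, and none are known in advance. We therefore combine it with a functional of Popov type, built from the available storage of Willems \cite{W}. The functional decreases except when two nearby particles have a relative velocity that is not small. If this happened at arbitrarily large times, we could extract a non-trivial solution with bounded velocities for all negative times. The virial estimate and an induction on the network exclude such solutions. Deducing bounds from a Liouville theorem in this way goes back to Gidas and Spruck \cite{GS}. The final bound on $d_X$ follows the idea of Ha and Liu \cite{HL}, as in \cite{RC}.

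We state the result in Section \ref{sectionmain} and prove its first part in Section \ref{sectionproof}. Section \ref{sectionsharp} contains the solutions without flocking, the critical delay and an example.

\section{Main theorem}\label{sectionmain}

\begin{thm}\label{main}
Let $d\geq1$, $N\geq2$ and $\tau>0$. Every initial condition gives a unique global solution of \eqref{system}, and the following statements hold.
\begin{enumerate}
\item[(i)] If $\int_0^\infty\psi=\infty$ and $\Lambda\tau<\pi/2$, there is unconditional flocking. Moreover, for each $B>0$ there are $d^*,C,c>0$ such that
$$d_X(t)\leq d^*,\qquad d_V(t)\leq Ce^{-ct}\qquad\text{for all }t\geq0,$$
for every solution with $d_X,d_V\leq B$ on $[-\tau,0]$.
\item[(ii)] If $\int_0^\infty\psi<\infty$ or $\Lambda\tau>\pi/2$, there is a solution without asymptotic flocking.
\item[(iii)] Suppose that all the $w_{ab}$ are equal, $\int_0^\infty\psi=\infty$ and $\Lambda\tau=\pi/2$. Then there is unconditional flocking if and only if $\psi(r)<\psi(0)$ for all $r>0$.
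\end{enumerate}
\end{thm}

\begin{rem}
In the all-to-all model $\Lambda=N\psi(0)/(N-1)$. Hence, for the weights \eqref{classical} with $\beta>0$, there is unconditional flocking if and only if
$$\beta\leq\frac12\qquad\text{and}\qquad\tau\leq\frac\pi2\,\frac{N-1}{N}\,\frac{\sigma^{2\beta}}{\tilde K}.$$
With the normalization $w_{ab}=1/N$ the second condition becomes $\psi(0)\tau\leq\pi/2$, for every $N$ and $d$.
\end{rem}

\begin{rem}
The constants in (i) come from a compactness argument. Unlike the rate in \cite{RC}, they are not explicit and may depend on $N$. We do not decide the case $\Lambda\tau=\pi/2$ for networks other than the all-to-all one.
\end{rem}

\section{Proof of Theorem \ref{main}(i)}\label{sectionproof}

Subsection \ref{prelim} fixes the notation and Subsection \ref{lemmas} contains the estimates and the Liouville theorem. We put them together in Subsection \ref{conclusion}.

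\subsection{Preliminaries}\label{prelim}

Replacing $(x(t),v(t))$ by $(x(\tau t),\tau v(\tau t))$ and $\psi$ by $\tau\psi$, we assume from now on that $\tau=1$. On each interval $[n,n+1]$ the acceleration is determined by the previous interval. Global existence, uniqueness and continuous dependence on the data therefore follow by successive integrations.

The induction below requires a different influence function on each edge.

\begin{defi}
A \emph{network} is a connected graph on a set $A$ of $N\geq2$ vertices, in which each edge $e$ carries a positive, Lipschitz and non-increasing function $\psi_e$ on $[0,\infty)$, such that $\up:=\min_e\psi_e$ has infinite integral. We orient the edges arbitrarily and write $z_e:=z^{(a)}-z^{(b)}$ for $e=(a,b)$ and $z\in(\R^d)^A$. The symmetric operator $L(x)$ on $(\R^d)^A$ is defined by
$$\langle L(x)z,z'\rangle=\sum_e\psi_e(|x_e|)\langle z_e,z'_e\rangle,$$
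and $\Lambda:=\|L(0)\|$. The network is \emph{subcritical} if $\Lambda<\pi/2$. It is \emph{critical} if $\Lambda=\pi/2$, the graph is complete, and all edges carry the same function $\psi$, with $\psi(r)<\psi(0)$ for $r>0$.
\end{defi}

When $\int_0^\infty\psi=\infty$, the system \eqref{system} corresponds to $\psi_e=w_{ab}\psi$, and the two definitions of $\Lambda$ agree. The equations read
\begin{equation}\label{abstract}
  \dot x(t)=v(t),\qquad\dot v(t)=-F(t-1),\qquad F(t):=L(x(t))v(t).
\end{equation}
A \emph{forward solution} solves \eqref{abstract} for $t>0$, with data on $[-1,0]$. An \emph{ancient solution} solves it on $\R$ and has $v$ bounded on $(-\infty,0]$. The lemmas apply to both kinds, with $s,t\geq0$ for forward solutions.

In this section the network is subcritical or critical; the second case will be used in Subsection \ref{critical}. The letters $C$ and $c$ denote positive constants that depend only on the network, unless we say otherwise.

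Subtracting the mean over $A$ from $x$ and $v$ preserves \eqref{abstract}, so we assume that both have zero mean. For every $z$ with zero mean,
\begin{equation}\label{poincare}
  c|z|^2\leq\sum_e|z_e|^2\leq N|z|^2.
\end{equation}

\begin{defi}
Along a solution we set
\begin{align*}
  D(t)&:=\langle F(t),v(t)\rangle=\sum_e\psi_e(|x_e(t)|)\,|v_e(t)|^2,& H(t)&:=D(t)-\frac2\pi|F(t)|^2,\\
  \Q(t)&:=|v(t)|^2+\int_{t-1}^tD(s)\,ds,& E(t)&:=\frac12|v(t+1)|^2.
\end{align*}
\end{defi}

Since $0\leq L(x)\leq L(0)$, we have
\begin{equation}\label{sector}
  |F|^2\leq\|L(x)\|\,D\leq\Lambda D.
\end{equation}
In particular $H\geq0$. In a critical network, for $z$ with zero mean,
\begin{equation}\label{gap}
  \frac\pi2|z|^2-\langle L(x)z,z\rangle=\sum_e\big(\psi(0)-\psi(|x_e|)\big)|z_e|^2.
\end{equation}
If $d_X\geq r>0$, the edges with $|x_e|<r/N$ form a disconnected graph on $A$, so the other edges form a connected one. Then \eqref{gap} gives $\|L(x)\|\leq\pi/2-c_r$ with $c_r>0$. We can therefore fix $\eps>0$ such that
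\begin{equation}\label{eps}
  H(t)\geq3\eps D(t),\qquad\text{unless the network is critical and }d_X(t)\leq1.
\end{equation}
Next we fix $R\geq1$ and then $\delta>0$ such that, for every edge,
\begin{equation}\label{Rdelta}
  \psi_e(R)-\psi_e(\infty)\leq\frac{\eps^2}N,\qquad\delta\operatorname{Lip}(\psi_e)\leq2\eps\,\up(R).
\end{equation}

\begin{defi}
A time $t$ is \emph{active} if some edge satisfies $|x_e(t)|\leq R$ and $|v_e(t)|\geq\delta$, or if the network is critical and $d_X(t)\leq1$. We denote by $\T$ the closed set of active times, and we put
$$G(t):=\sum_{e:\,|x_e(t)|\leq R}|v_e(t)|^2.$$
\end{defi}

\subsection{Auxiliary lemmas}\label{lemmas}

The constant $\pi/2$ enters through two inequalities, both of which are equalities at $\omega=\pi/2$.

\begin{lem}\label{trig}
For all $\omega\in\R$,
$$g_1(\omega):=\frac2\pi\omega^2-\omega\sin\omega+\cos\omega\geq0,\qquad g_2(\omega):=\frac{\sin\omega}\omega-\frac4{\pi^2}\cos\omega\leq\frac2\pi.$$
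\end{lem}

\begin{proof}
Both functions are even. The derivative $g_1'(\omega)=2(2\omega/\pi-\sin\omega)-\omega\cos\omega$ is non-positive on $[0,\pi/2]$ and non-negative on $[\pi/2,3\pi/2]$, and $g_1(\pi/2)=0$. For $\omega\geq3\pi/2$ we have $g_1(\omega)\geq2\omega-1>0$.

On $(0,\pi)$,
$$g_2'(\omega)=\sin\omega\left(\frac4{\pi^2}-\frac{1-\omega\cot\omega}{\omega^2}\right),\qquad\frac{1-\omega\cot\omega}{\omega^2}=\sum_{n\geq1}\frac2{n^2\pi^2-\omega^2}.$$
The last function is increasing and equals $4/\pi^2$ at $\pi/2$. So the maximum of $g_2$ on $[0,\pi]$ is $g_2(\pi/2)=2/\pi$. For $\omega\geq\pi$ we have $g_2(\omega)\leq1/(2\pi)+4/\pi^2<2/\pi$, because $\sin\omega\leq0$ on $[\pi,2\pi]$.
\end{proof}

The next lemma is the virial estimate. Observe that it restricts the positions only at the two endpoints.

\begin{lem}\label{virial}
Let $s<t$, with $s\geq1$ for a forward solution. If $|v|\leq V$ on $[s-2,t+2]$ and $|x(s)|,|x(t)|\leq V$, then $\int_s^tH\leq CV^2$.
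\end{lem}

\begin{proof}
Let $U(x):=\sum_e\int_0^{|x_e|}\rho\,\psi_e(\rho)\,d\rho$, so that $0\leq U(x)\leq C|x|^2$. Along the solution, $\frac d{dr}U(x(r))=\langle F(r),x(r)\rangle$. Hence
$$\frac d{dr}\Big(\langle x(r),v(r+1)\rangle+U(x(r))\Big)=\langle v(r),v(r+1)\rangle,$$
and therefore
\begin{equation}\label{virialid}
  \int_s^t\langle v(r),v(r+1)\rangle\,dr\leq CV^2.
\end{equation}
Let $\chi$ be the piecewise linear function that equals $1$ on $[s,t+1]$ and vanishes outside $[s-1,t+2]$, and put $u:=\chi v$. By Plancherel's theorem and Lemma \ref{trig},
\begin{multline*}
  \int_\R\Big(\langle u(r),u(r+1)\rangle+\langle u(r),\dot u(r+1)\rangle+\frac2\pi|\dot u(r+1)|^2\Big)dr\\
  =\frac1{2\pi}\int_\R g_1(\omega)|\hat u(\omega)|^2\,d\omega\geq0.
\end{multline*}
On $[s,t]$ the integrand equals $\langle v(r),v(r+1)\rangle-H(r)$. It is bounded by $CV^2$ on $[s-2,s]\cup[t,t+2]$ and vanishes elsewhere. The lemma follows from \eqref{virialid}.
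\end{proof}

\begin{lem}\label{lyapunov}
Each solution admits a function $\W$ such that
\begin{gather}
  c\,\Q(t)\leq\W(t)\leq C\Q(t),\label{equiv}\\
  E(t)\leq\W(t)\leq E(t)+C\Big(1+\int_{t-1}^tD+\sum_e\psi_e(\infty)|v_e(t)|^2\Big),\label{WE}
\end{gather}
and, for $s\leq t$,
\begin{equation}\label{decay}
  \W(t)+\eps\int_s^tD\leq\W(s)+C\int_s^t\one_\T\,G.
\end{equation}
\end{lem}

\begin{proof}
We construct $\W$ in three steps.

\textit{Step 1.} For a locally square integrable function $f$ with values in $(\R^d)^A$, define
$$q[f](r):=\Big\langle f(r),\int_{r-1}^rf-\frac4{\pi^2}f(r-1)\Big\rangle-\frac2\pi|f(r)|^2.$$
If $f$ has compact support, then $\int_\R q[f]=\frac1{2\pi}\int_\R(g_2-2/\pi)|\hat f|^2\leq0$. Define
$$S(t):=\sup\Big\{\int_t^Tq[f]:\ T\geq t,\ f\in L^2(t-1,T),\ f=F\text{ on }(t-1,t)\Big\}.$$
Taking $T=t$ gives $S(t)\geq0$. If we extend a competitor $f$ by zero, we get $\int_{t-1}^Tq[f]\leq0$, and so $\int_t^Tq[f]\leq C\int_{t-1}^t|F|^2$. Also, a competitor at time $t$, extended by $F$ to the left, is a competitor at any time $s\leq t$. Thus
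\begin{equation}\label{storage}
  0\leq S(t)\leq C\int_{t-1}^tD,\qquad S(t)+\int_s^tq[F]\leq S(s).
\end{equation}
Since $v(t+1)=v(t)-\int_{t-1}^tF$ and $\dot v(t)=-F(t-1)$, we have
\begin{equation}\label{energy}
  \dot E=-D+\Big\langle F,\int_{t-1}^tF\Big\rangle=-H+q[F]-\frac4{\pi^2}\langle F,\dot v\rangle.
\end{equation}

\textit{Step 2.} We compare $\langle F,\dot v\rangle$ with a derivative. Write $\psi_e=\psi_e(\infty)+\phi_e+\rho_e$, where $\phi_e:=(\psi_e-\psi_e(R))^+$. Then $\phi_e$ vanishes on $[R,\infty)$ and $0\leq\rho_e\leq\min\{\psi_e,\eps^2/N\}$. Define the locally Lipschitz function
$$P(t):=\frac12\sum_e\Big(\psi_e(\infty)|v_e|^2+\phi_e(|x_e|)\min\{|v_e|^2,\delta^2\}\Big).$$
For almost every $t$, with $\phi_e$ and $\rho_e$ evaluated at $|x_e(t)|$,
\begin{align*}
  \dot P-\langle F,\dot v\rangle={}&-\sum_e\rho_e\langle v_e,\dot v_e\rangle-\sum_e\phi_e\one_{\{|v_e|>\delta\}}\langle v_e,\dot v_e\rangle\\
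  &+\frac12\sum_e\min\{|v_e|^2,\delta^2\}\frac d{dt}\phi_e(|x_e|).
\end{align*}
By \eqref{poincare} and \eqref{sector}, $\sum_e|\dot v_e(t)|^2\leq N\Lambda D(t-1)$. So the first term is at most
$$\eps\sqrt{\Lambda D(t)D(t-1)}\leq\eps\big(D(t)+D(t-1)\big).$$
The second term vanishes if $t$ is not active, and it is always at most $\eps D(t-1)+CG(t)$. The third involves only edges with $|x_e|\leq R$, and by \eqref{Rdelta} it is at most
$$\frac12\sum_{e:\,|x_e|\leq R}\delta\operatorname{Lip}(\psi_e)|v_e|^2\leq\eps D(t).$$
Since $4/\pi^2<1/2$, we obtain
\begin{equation}\label{Pdot}
  \frac4{\pi^2}\dot P\leq\frac4{\pi^2}\langle F,\dot v\rangle+\eps\big(D(t)+D(t-1)\big)+C\one_\T G.
\end{equation}

\textit{Step 3.} Define
$$\W(t):=E(t)+S(t)+\frac4{\pi^2}P(t)+\eps\int_{t-1}^tD.$$
Adding \eqref{storage}, \eqref{energy} and \eqref{Pdot} gives
$$\W(t)-\W(s)\leq\int_s^t\big(-H+2\eps D+C\one_\T G\big).$$
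The exceptional times in \eqref{eps} are active, and at those times $H\geq0$ and $D\leq CG$. Hence $H\geq3\eps D-C\one_\T G$ at all times, and \eqref{decay} follows. Inequality \eqref{WE} follows from \eqref{storage} and the definition of $P$. For \eqref{equiv} we also use that $0\leq P\leq C|v|^2$ and $|v(t+1)-v(t)|^2\leq\Lambda\int_{t-1}^tD$.
\end{proof}

\begin{lem}\label{quiet}
Suppose that $(s,t)$ contains no active time and let $r:=\max_{[s,t]}d_X$. Then $\W$ is non-increasing on $[s,t]$, and
$$\int_{d_X(s)}^r\up\leq C\sqrt{\W(s)},\qquad\W(t)\leq\big(1+c\,\up(r)\big)^{-\lfloor(t-s)/2\rfloor}\W(s).$$
\end{lem}

\begin{proof}
Monotonicity follows from \eqref{decay}. Put $s_k:=\min\{s+2k,t\}$, $W_k:=\W(s_k)$ and $r_k:=\max_{[s,s_k]}d_X$. Let $k\geq1$ with $s+2k\leq t$, and choose $t'\in[s_k-1,s_k]$ such that $D(t')\leq\int_{s_k-1}^{s_k}D$. By \eqref{poincare} and \eqref{sector},
$$\up(r_k)|v(t')|^2\leq CD(t'),\qquad|v(s_k)-v(t')|^2\leq\Lambda\int_{s_k-2}^{s_k-1}D.$$
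Then \eqref{equiv} and \eqref{decay} give
$$\up(r_k)W_k\leq C\int_{s_{k-1}}^{s_k}D\leq C(W_{k-1}-W_k).$$
So $W_k\leq W_{k-1}/(1+c\,\up(r_k))$, which proves the second inequality. As $\up$ is bounded, it also implies
$$\up(r_k)\sqrt{W_{k-1}}\leq C\big(\sqrt{W_{k-1}}-\sqrt{W_k}\big).$$
For every $k\geq0$ we have $d_V\leq C\sqrt{W_k}$ on $[s_k,t]$, and hence $r_{k+1}-r_k\leq C\sqrt{W_k}$. Therefore $\int_{r_0}^{r_1}\up\leq C\sqrt{W_0}$, and for $k\geq1$ with $s+2k\leq t$,
$$\int_{r_k}^{r_{k+1}}\up\leq C\,\up(r_k)\sqrt{W_k}\leq C\big(\sqrt{W_{k-1}}-\sqrt{W_k}\big).$$
Summing over $k$ gives the first inequality.
\end{proof}

To control the last term of \eqref{decay}, we use that a fast pair of particles does not stay close for long.

\begin{lem}\label{edge}
\begin{enumerate}
\item[(a)] For each $\theta>0$ there is $C_\theta$ such that $\int_{t-1}^tG\leq\theta\int_{t-2}^tD+C_\theta$. Here $t\geq1$ for a forward solution.
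\item[(b)] Let $J$ be a compact interval of length $h>0$. If $\int_J(D+|\dot v|^2)\leq M$ and $\min_J|x_e|\leq M$, then $\max_J|v_e|$ is bounded by a constant that depends only on $h$, $M$ and the network.
\end{enumerate}
\end{lem}

\begin{proof}
Let $J$ have length $h$, and suppose that $|x_e(t_*)|\leq r_0$ for some $t_*\in J$. Put $V:=|v_e(t_*)|$ and $m:=\int_J|\dot v_e|$. If $V>2m$, then $|v_e-v_e(t_*)|\leq V/2$ on $J$. One side of $t_*$ in $J$ has length at least $h/2$, so in this case
\begin{equation}\label{flyby}
  \int_JD\geq\frac{V^2}4\int_0^{h/2}\up\Big(r_0+\frac32Vs\Big)ds=\frac V6\int_{r_0}^{r_0+3Vh/4}\up.
\end{equation}
Under the hypotheses of (b), take $r_0=M$. Then $m$ is bounded, and either $V\leq2m$ or \eqref{flyby} bounds $V$. Since $\max_J|v_e|\leq V+m$, this proves (b).

For (a), divide $[t-1,t]$ into equal intervals $J$ of length $h$, with $9N\Lambda h^2\leq\theta$. Only the pairs $(J,e)$ with $\min_J|x_e|\leq R$ contribute to $\int G$, and for them we take $r_0=R$. If $V\leq2m$, then
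$$\int_J|v_e|^2\leq9hm^2\leq9h^2\int_J|\dot v_e|^2.$$
These pairs contribute at most $\theta\int_{t-2}^{t-1}D$ in total.

If $V>2m$, the component of $v_e$ in the direction of $v_e(t_*)$ is at least $V/2$ on $J$. So $|x_e|\leq R$ holds in $J$ during a time at most $4R/V$, and the pair contributes at most $9RV$. Since $\up$ is not integrable, \eqref{flyby} gives $V_0=V_0(\theta,h)$ such that $9RV\leq\theta N^{-2}\int_JD$ whenever $V\geq V_0$. These pairs therefore contribute at most $\theta\int_{t-1}^tD+9RV_0N^2/h$.
\end{proof}

We now extract limits of time translates. Call a sequence of times $(t_n)$ \emph{admissible} if there are $M>0$ and integers $m_n\to\infty$ such that
\begin{equation}\label{admissible}
  \W(s)\leq\W(t_n)+M\quad\text{for }s\in[t_n-m_n,t_n],\qquad\int_{t_n-m_n-1}^{t_n-m_n}D\leq M.
\end{equation}
For a forward solution we also require $t_n\geq m_n$. For an ancient solution, every sequence $t_n\to-\infty$ is admissible. For a forward solution with bounded $v$, so is every sequence $t_n\to\infty$. The next lemma, however, does not assume that $v$ is bounded.

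\begin{lem}\label{limit}
Let $(t_n)$ be admissible. After passing to a subsequence, $\int_{t_n-1}^{t_n}D$ is bounded and each edge is of one of two types:
\begin{itemize}
\item \emph{near}, meaning that $x_e(t_n)$ and $v_e(t_n)$ converge;
\item \emph{far}, meaning that $|x_e(t_n)|\to\infty$.
\end{itemize}
Form the \emph{limit graph} by replacing $\psi_e$ with the constant $\psi_e(\infty)$ on each far edge, and deleting that edge if the constant is zero. Then \eqref{abstract}, written for the limit graph, has an ancient solution $(y,u)$ with $u_e(0)=\lim_nv_e(t_n)$ for each near edge.
\end{lem}

Each connected component of the limit graph that has an edge is again a network, and its constant $\Lambda$ is no larger than the original one.

\begin{proof}
In this proof the constants may depend on $M$, but not on $n$.

\textit{Step 1.} Let $\Delta_k:=\int_{t_n-k}^{t_n}D$. For $1\leq k\leq m_n$, inequalities \eqref{decay} and \eqref{admissible} and Lemma \ref{edge}(a) give
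$$\eps\Delta_k\leq M+C\int_{t_n-k}^{t_n}G\leq M+C\big(2\theta\Delta_{k+1}+C_\theta k\big).$$
Choosing $\theta$ small, we get $\Delta_k\leq\frac12\Delta_{k+1}+C_1k$. Since $\Delta_{m_n+1}\leq\Delta_{m_n}+M$, it follows that $\Delta_{m_n}\leq M+2C_1m_n$. By downward induction on $k$,
\begin{equation}\label{linear}
  \Delta_k\leq\max\{M,2C_1\}(k+1)\qquad\text{for }1\leq k\leq m_n.
\end{equation}

\textit{Step 2.} Put $(x^n,v^n)(t):=(x,v)(t_n+t)$. By \eqref{linear} and \eqref{sector}, $\dot v^n$ is bounded in $L^2(-k,1)$ for each $k$. Along a subsequence, $v^n-v^n(0)$ converges locally uniformly on $(-\infty,1]$, and for each edge either $x^n_e(0)$ converges or $|x^n_e(0)|\to\infty$.

In the first case $v^n_e(0)$ is bounded by Lemma \ref{edge}(b), so we may assume that the edge is near. In the second case $|x^n_e|\to\infty$ uniformly on each interval $[-k,0]$. Otherwise the same lemma would bound $v_e^n$ on $[-k,0]$, and hence $x^n_e(0)$, along a subsequence. If $e$ is far and $\psi_e(\infty)>0$, then $v^n_e(0)$ is also bounded, because $\psi_e(\infty)\int_{-1}^0|v^n_e|^2\leq\Delta_1$.

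Let $\Pi$ be the orthogonal projection onto the vectors with zero mean on each component of the limit graph. We have shown that $v_e^n(0)$ is bounded for all edges of that graph. So $\Pi v^n(0)$ is bounded, and we may assume that $\Pi v^n\to u$ locally uniformly on $(-\infty,1]$. The range of a linear map in finite dimension is closed, so there is $y(0)$ with $y_e(0)=\lim_nx^n_e(0)$ for all near edges. Set $y(t):=y(0)+\int_0^tu$. Then $x^n_e\to y_e$ locally uniformly for the near edges. For a deleted edge,
$$\int_{-k}^0\big|\psi_e(|x^n_e|)v^n_e\big|^2\leq\Delta_k\max_{[-k,0]}\psi_e(|x^n_e|)\longrightarrow0.$$
Passing to the limit in the integrated equation for $\Pi v^n$, we find that $(y,u)$ solves \eqref{abstract} for the limit graph on $(-\infty,1]$. It extends to $\R$ by successive integrations.

\textit{Step 3.} It remains to bound $u$. Let $\xi^n(t):=(I-\Pi)v^n(t+1)$, so that $\xi^n_e=0$ on the edges of the limit graph. For $t\leq0$,
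$$\frac d{dt}\frac12|\xi^n|^2=-\sum_{e\text{ deleted}}\psi_e(|x^n_e|)\langle v^n_e,\xi^n_e\rangle\leq\frac14\sum_{e\text{ deleted}}\psi_e(|x^n_e|)\,|\xi^n_e-v^n_e|^2.$$
The function $\xi^n(t)-v^n(t)=v^n(t+1)-v^n(t)-\Pi v^n(t+1)$ is locally bounded, uniformly in $n$. So the right-hand side tends to zero locally uniformly, and for each fixed $s\leq0$,
\begin{equation}\label{xi}
  |\xi^n(0)|^2\leq|\xi^n(s)|^2+o(1).
\end{equation}
On the other hand, \eqref{admissible}, \eqref{WE} and the bounds of Steps 1 and 2 give
$$E(t_n+s)\leq\W(t_n)+M\leq E(t_n)+M'$$
for large $n$, with $M'$ independent of $n$ and $s$. Now $2E(t_n+s)=|\Pi v^n(s+1)|^2+|\xi^n(s)|^2$. Using \eqref{xi} and letting $n\to\infty$, we conclude that $|u(s+1)|^2\leq|u(1)|^2+2M'$ for all $s\leq0$.
\end{proof}

The following Liouville theorem is the central point of the proof.

\begin{lem}\label{liouville}
In a subcritical network, every ancient solution satisfies $v_e\equiv0$ for all edges $e$.
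\end{lem}

\begin{proof}
Call an edge \emph{nonlinear} if $\psi_e$ is not constant. We argue by induction on the number of nonlinear edges. Thus we assume the lemma for all subcritical networks with fewer of them; if there are none, nothing is assumed.

\textit{Step 1.} We claim that $\T$ is bounded from below. Otherwise there are an edge $e_0$ and times $t_n\to-\infty$ with
\begin{equation}\label{e0}
  |x_{e_0}(t_n)|\leq R,\qquad|v_{e_0}(t_n)|\geq\delta.
\end{equation}
Apply Lemma \ref{limit}. The edge $e_0$ is near and $u_{e_0}(0)\neq0$. If some nonlinear edge were far, the component of the limit graph containing $e_0$ would be a subcritical network with fewer nonlinear edges. This contradicts the induction hypothesis, so all nonlinear edges are near.

We deduce that $x(t_n)$ is bounded. Let $\Pi_0$ be the orthogonal projection onto the vectors $z$ with $z_e=0$ on all nonlinear edges. Then $(I-\Pi_0)x(t_n)$ is bounded. Let $L_c$ be the part of $L(x)$ given by the remaining edges, which does not depend on $x$. We have $\Pi_0F=\Pi_0L_cv$, so
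$$\Pi_0\big(v(t+1)+L_cx(t)\big)$$
is constant in time. Hence $\Pi_0L_c\Pi_0x(t_n)$ is bounded. Since the graph is connected, $\Pi_0L_c\Pi_0$ is positive definite on the vectors of the range of $\Pi_0$ with zero mean. So $\Pi_0x(t_n)$ is bounded as well.

Now Lemma \ref{virial} on $[t_n,t_1]$, together with \eqref{eps}, gives $\int_{-\infty}^{t_1}D<\infty$. But $v$ and $\dot v$ are bounded for negative times, so \eqref{e0} keeps $D$ above a positive constant on an interval of fixed length around each $t_n$. This contradiction proves the claim.

\textit{Step 2.} Choose $t_0\leq0$ with no active times in $(-\infty,t_0]$. There $\W$ is bounded and non-increasing, and $\int_{-\infty}^{t_0}D<\infty$ by \eqref{decay}. Since $v$ is bounded, $d_X(t)\leq C'(1+|t|)$ for $t\leq0$ and some $C'$. Then
$$\int_{-\infty}^{t_0}\up\big(C'(1+|t|)\big)|v(t)|^2\,dt\leq C\int_{-\infty}^{t_0}D<\infty.$$
As $\up$ is not integrable, $\liminf_{t\to-\infty}|v(t)|=0$. Also $\int_{t-1}^tD\to0$ as $t\to-\infty$, so \eqref{equiv} gives $\liminf_{t\to-\infty}\W(t)=0$. By monotonicity, $\W=0$ on $(-\infty,t_0]$. Thus $v=0$ on that interval, and on $\R$ by uniqueness.
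\end{proof}

\begin{lem}\label{record}
If a forward solution has arbitrarily large active times, there is an admissible sequence of active times $t_n\to\infty$. If moreover $\W$ is unbounded, it can be chosen with $\W(t_n)\to\infty$.
\end{lem}

\begin{proof}
If $\W$ is bounded then so is $v$, and any sequence of active times tending to infinity will do. Suppose that $\W$ is unbounded. By \eqref{equiv} it is locally bounded, and by Lemma \ref{quiet} it does not increase between active times. So there is $t_n\in[0,n]\cap(\T\cup\{0\})$ with $\W(t_n)\geq\sup_{[0,n]}\W-1$. Then $\W(t_n)\to\infty$ and $t_n\to\infty$, and \eqref{admissible} holds with $m_n=\lfloor t_n\rfloor$ and $M=1+\int_{-1}^1D$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(i)}\label{conclusion}

\begin{proof}
Under the hypotheses of (i) the network is subcritical.

\textit{Step 1.} Suppose that a forward solution has arbitrarily large active times. Take the sequence given by Lemma \ref{record}. Along a subsequence, \eqref{e0} holds for a fixed edge $e_0$. Lemma \ref{limit} then gives an ancient solution with $u_{e_0}(0)\neq0$ on a subcritical network, which contradicts Lemma \ref{liouville}.

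So there is $t_0\geq0$ with no active times after it. Since $\up$ is not integrable, the first inequality of Lemma \ref{quiet} bounds $d_X$ on $[t_0,\infty)$. The second then shows that $\W$ decays exponentially, and by \eqref{equiv} so does $d_V$.

\textit{Step 2.} We show that the constants depend on the data only through $B$. By \eqref{equiv} there is $\kappa>0$ such that $\W(t)\leq\kappa$ implies $|v_e(t)|<\delta$ for all $e$. If $\W(t_0)\leq\kappa$, no time $t\geq t_0$ is active. Indeed, at the first such time we would still have $\W\leq\kappa$ by Lemma \ref{quiet}.

Consider the solutions with zero mean and $d_X,d_V\leq B$ on $[-1,0]$. Their restrictions to $[0,1]$ are uniformly bounded and uniformly Lipschitz, so they lie in a compact set $\mathcal K$ of initial data. For each datum in $\mathcal K$, Step 1 gives a time $t_0$ with $C\Q(t_0)<\kappa$, where $C$ is the constant in \eqref{equiv}. By continuous dependence, this inequality persists in a neighborhood of the datum, with uniform bounds on the solutions up to time $t_0$. Lemma \ref{quiet} gives uniform constants in that neighborhood, and finitely many neighborhoods cover $\mathcal K$.
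\end{proof}

\section{Sharpness of the threshold}\label{sectionsharp}

We keep the normalization $\tau=1$ until Subsection \ref{example}.

\subsection{The case without flocking}

The following proposition is Theorem \ref{main}(ii).

\begin{prop}
If $\int_0^\infty\psi<\infty$ or $\Lambda>\pi/2$, then \eqref{system} has a solution without asymptotic flocking.
\end{prop}

\begin{proof}
It is enough to consider particles on a line, so let $d=1$. Define
$$\Psi(r):=\int_0^r\psi(|s|)\,ds,\qquad\Phi(x)^{(a)}:=\sum_{b:b\neq a}w_{ab}\Psi(\xa-\xb).$$
The map $\Phi$ is of class $\mathcal C^1$, and its derivative is $L(x)$ with $\psi_e=w_{ab}\psi$. Therefore, if $\nu\in\R^A$ and
\begin{equation}\label{first}
  \dot x(t)=\nu-\Phi(x(t-1))\qquad\text{for }t>0,
\end{equation}
then $(x,\dot x)$ solves \eqref{system} for $t>1$. If $\psi$ is integrable, $\Phi$ is bounded. Choosing $\nu^{(a)}-\nu^{(b)}$ large for one pair gives a solution with $d_V\geq1$.

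Now assume that $\psi$ is not integrable, hence positive, and that $\Lambda>\pi/2$. Take $\nu=0$ and work in the space $Z\subset\R^A$ of vectors with zero mean, on which every $L(x)$ is invertible. If a solution of \eqref{first} flocks, then $x$ is bounded and $\Phi(x(t))\to0$. Since $\langle\Phi(x),x\rangle>0$ for $x\in Z\setminus\{0\}$, this forces $x(t)\to0$. We suppose that all solutions tend to zero and derive a contradiction.

\textit{Step 1.} The function $(\theta/\sin\theta)e^{-\theta\cot\theta}$ tends to $\pi/2$ and to $\infty$ at the ends of $(\pi/2,\pi)$, so it equals $\Lambda$ at some $\theta$ in this interval. Then $\mu:=-\theta\cot\theta+i\theta$ satisfies $\mu+\Lambda e^{-\mu}=0$ and $\operatorname{Re}\mu>0$. Let $\mathbf p\in Z$ be a unit eigenvector of $L(0)$ for $\Lambda$. On $X:=\mathcal C([-1,0];Z)$, with the supremum norm, define
$$b_\zeta(\lambda):=\zeta(0)-L(0)\int_{-1}^0e^{-\lambda(s+1)}\zeta(s)\,ds,\qquad\ell(\zeta):=\mathbf p\cdot b_\zeta(\mu).$$
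Then $\ell$ is a non-zero bounded linear map from $X$ to $\mathbb C$.

Take two solutions bounded by $\eta$ on $[-1,\infty)$. Let $z$ be their difference and $\zeta$ its restriction to $[-1,0]$. We claim that, if $\eta$ is small,
\begin{equation}\label{cone}
  |\ell(\zeta)|\leq C\eta\|\zeta\|,
\end{equation}
with $C$ independent of $\eta$. Since $\psi$ is Lipschitz, we have $\dot z(t)=-L(0)z(t-1)+h(t)$ with $|h(t)|\leq C\eta|z(t-1)|$. Taking Laplace transforms,
\begin{equation}\label{laplace}
  \big(\lambda+e^{-\lambda}L(0)\big)\hat z(\lambda)=b_\zeta(\lambda)+\hat h(\lambda),\qquad\operatorname{Re}\lambda>0.
\end{equation}
The determinant of the matrix on the left has countably many zeros. Fix $\gamma\in(0,\operatorname{Re}\mu)$ such that none lies on the line $\operatorname{Re}\lambda=\gamma$. On this line the inverse matrix has norm at most $C/(1+|\lambda|)$, and $|b_\zeta(\lambda)|\leq C\|\zeta\|$. Write $\|f\|_\gamma$ for the norm of $e^{-\gamma t}f$ in $L^2(0,\infty)$. Plancherel's theorem and the bound on $h$ give
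$$\|z\|_\gamma\leq C\big(\|\zeta\|+\|h\|_\gamma\big),\qquad\|h\|_\gamma\leq C\eta\big(\|\zeta\|+\|z\|_\gamma\big).$$
These norms are finite, so $\|h\|_\gamma\leq C\eta\|\zeta\|$ for small $\eta$. Multiplying \eqref{laplace} at $\lambda=\mu$ by $\mathbf p$ gives $|\ell(\zeta)|\leq|\hat h(\mu)|\leq C\|h\|_\gamma$, which proves \eqref{cone}.

\textit{Step 2.} Fix $\eta$ so small that \eqref{cone} holds and $C\eta<\|\ell\|$. For $n\geq1$, let $X_n$ be the set of data whose solution is bounded by $\eta$ on $[n-1,\infty)$. These closed sets cover $X$, so by Baire's theorem some $X_n$ has an interior point $\zeta_0$. Let $T$ be the derivative at $\zeta_0$ of the time-$n$ map of \eqref{first}. Applying \eqref{cone} from time $n$ to the data $\zeta_0$ and $\zeta_0+s\zeta$, dividing by $s$ and letting $s\to0$, we get
$$|\ell(T\zeta)|\leq C\eta\|T\zeta\|\qquad\text{for all }\zeta\in X.$$
This is a contradiction provided that $T$ has dense range. After identifying $[0,1]$ with $[-1,0]$, $T$ is a composition of maps of the form
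$$\zeta\longmapsto f,\qquad f(t)=\zeta(0)-\int_0^tM(s)\zeta(s-1)\,ds,\quad t\in[0,1],$$
with $M(s)$ continuous and invertible on $Z$. Every $f\in\mathcal C^1([0,1];Z)$ with $\dot f(1)=-M(1)f(0)$ is attained, by taking $\zeta(s-1)=-M(s)^{-1}\dot f(s)$. Such functions are dense in the supremum norm. So each factor has dense range, and hence so does $T$.
\end{proof}

\subsection{The critical delay}\label{critical}

We now prove Theorem \ref{main}(iii).

\begin{prop}
Suppose that all the $w_{ab}$ are equal, $\int_0^\infty\psi=\infty$ and $\Lambda=\pi/2$. Then there is unconditional flocking if and only if $\psi(r)<\psi(0)$ for all $r>0$.
\end{prop}

\begin{proof}
If $\psi$ is constant near zero, then $x(t)=\sin(\pi t/2)\,z$ is a non-flocking solution for every small $z\neq0$ with zero mean. In the remaining case the network is critical. Consider a forward solution. If $\T$ is bounded, Lemma \ref{quiet} gives flocking, so assume that it is unbounded.

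\textit{Step 1.} We claim that $d_X(t_n)$ is bounded for every admissible sequence of active times. Otherwise $d_X(t_n)\to\infty$ along a subsequence, and we may assume that \eqref{e0} holds for a fixed edge. Apply Lemma \ref{limit}. The near edges form a disconnected graph on $A$, so the far edges form a connected one. In the limit graph their weight is $\psi_e(\infty)<\psi_e(0)$. The identity \eqref{gap}, written with these weights, shows that the components of the limit graph are subcritical. Since $u_{e_0}(0)\neq0$, this contradicts Lemma \ref{liouville}.

Consequently all edges are near in Lemma \ref{limit}, and by \eqref{equiv} $\W(t_n)$ is bounded along a subsequence. Lemma \ref{record} then shows that $\W$ is bounded, and so is $v$. Now every sequence tending to infinity is admissible, and the claim implies that $d_X$ is bounded on $\T$.

\textit{Step 2.} Applying Lemma \ref{virial} between time $1$ and large active times, we get $\int_1^\infty H<\infty$. Let $t_n\to\infty$ be active times. A subsequence of $(x,v)(t_n+\cdot)$ converges locally uniformly to a solution $(y,u)$ along which $H\equiv0$. Whenever $y(t)\neq0$ we have $\|L(y(t))\|<\pi/2$, and then \eqref{sector} forces $u(t)=0$. Hence $\langle y,u\rangle\equiv0$ and $|y|$ is constant. Either $y$ never vanishes or it vanishes identically, and in both cases $u\equiv0$. By \eqref{equiv}, $\W(t)\to0$ as $t\to\infty$ within $\T$.

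Finally, for large $t$ let $s$ be the last active time in $[0,t]$. Then $s\to\infty$ as $t\to\infty$, and Lemma \ref{quiet} gives
$$\W(t)\leq\W(s)\longrightarrow0,\qquad\int_{d_X(s)}^{d_X(t)}\up\leq C\sqrt{\W(s)}.$$
Since $d_X$ is bounded on $\T$ and $\up$ is not integrable, the solution flocks.
\end{proof}

\subsection{Example}\label{example}

We close by showing that the bounds $0\leq L\leq\Lambda$ alone cannot give Theorem \ref{main}. If $\Lambda\tau>1$, there is $\omega>0$ with $\omega=\Lambda\sin(\omega\tau)$. Let $u(t):=(\cos\omega t,\sin\omega t)$, and let $M(t)$ be $\Lambda$ times the orthogonal projection of $\R^2$ onto the direction of $\dot u(t)$. The component of $u(t-\tau)$ in that direction is $-\sin(\omega\tau)$, so
$$\dot u(t)=-M(t)\,u(t-\tau).$$
The matrices $M(t)$ are symmetric with spectrum in $[0,\Lambda]$, and yet $|u(t)|=1$ for all $t$. In \eqref{system} such persistent oscillations are excluded in the range $1<\Lambda\tau<\pi/2$ because the weights are functions of the distances, which is the information used in Lemma \ref{virial}.

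\end{document}
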